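\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Extinction of multiple interfaces]{\bf On the extinction of multiple interfaces \\ in multidimensional viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets, or interfaces, of fronts in scalar viscous conservation laws on $\R^d$ with a locally Lipschitz continuous flux. For data that approach two different constants at an integrable rate, we prove that each intermediate level set becomes a single graph in finite time and that its slope tends to zero uniformly. This holds in every dimension, for large data, and without convexity or an entropy condition. The proof rests on a new estimate: if the initial datum increases under all sufficiently long shifts in some direction, then the negative part of the derivative in that direction decays faster than any exponential. The estimate also applies to curved fronts, where it bounds the coalescence time explicitly. Two examples show that this time can be as large as the cube of the initial width and that the integrability hypothesis cannot be dropped.
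\end{abstract}

\maketitle

\section{Introduction}

We study the interfaces of fronts in the scalar viscous conservation law
\begin{align} \label{claw}
u_t = \Delta u + \dv f(u), \qquad t \geq 0, \quad x = (x_1,x') \in \R \times \R^{d-1},
\end{align}
in any dimension $d \geq 1$. The flux $f = (f_1,\dots,f_d) \colon \R \to \R^d$ is only assumed to be locally Lipschitz continuous. Besides Burgers' equation, this admits the modular Burgers' equation with $f_1(u) = \pm|u|$, see~\cite{LPP,PR}.

By a \emph{front} we mean a bounded solution that connects a constant $\phi_-$ at $x_1 = -\infty$ to a different constant $\phi_+$ at $x_1 = +\infty$. After a reflection we may take $\phi_- < \phi_+$, and we write $[\phi] = \phi_+ - \phi_-$. The \emph{interface} at a level $p \in (\phi_-,\phi_+)$ is the set $\{x : u(t,x) = p\}$. A traveling wave in the $x_1$-direction with these end states exists exactly when the Gel'fand-Oleinik entropy condition holds, that is, when $f_1$ lies strictly below its chord on $(\phi_-,\phi_+)$. As in~\cite{LPR}, we then speak of a \emph{shock wave}, and otherwise of an \emph{anti-shock wave}. An anti-shock wave may spread into any combination of rarefaction waves, contact waves and weaker shocks, cf.~\cite{WEI}.

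The initial interface may have many components of arbitrary shape. We ask whether it turns into a single graph over $x'$ after a finite time. Let $U_0(x_1) = \phi_\pm$ for $\pm x_1 > 0$. We treat two classes of bounded initial data $u_0$:
\begin{itemize}
\item {\bf Planar fronts:} the deviation from $U_0$ is integrable in $x_1$ in the sense that
\begin{align} \label{hyp}
\int_\R \ \sup_{z \in \R^{d-1}} \int_{|x'-z| < 1} |u_0(x_1,x') - U_0(x_1)| \, \de x' \, \de x_1 < \infty;
\end{align}
\item {\bf Curved fronts:} we have $\phi_- \leq u_0 \leq \phi_+$, and there are $R > 0$ and a Lipschitz function $h_0 \colon \R^{d-1} \to \R$ such that
\begin{align} \label{curved}
u_0(x) = \phi_\pm \quad \text{whenever} \quad \pm(x_1 - h_0(x')) \geq R.
\end{align}
\end{itemize}
Condition~\eqref{hyp} holds if $u_0 - U_0 \in L^1(\R^d)$, which is its meaning for $d = 1$. It also holds if $|u_0 - U_0| \leq g(x_1)$ with $g \in L^1(\R)$, so no decay in $x'$ is required. It does not restrict the size or the range of $u_0$.

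In one dimension the question was studied in~\cite{PR} for odd shock waves of the modular Burgers' equation. Lin, Pelinovsky and de Rijk~\cite{LPR} then showed, for a general Lipschitz flux, that the zeros of a shock wave merge into one in finite time if the datum has integrable tails and stays between its end states. Apart from a conditional result for the modular flux, they left open the case of anti-shock waves, their class III. Their proof combines mass inequalities, which need the entropy condition, with Sturm's theorem that the number of zeros cannot increase~\cite{ANG,MAT}.

For $d \geq 2$ there is no such count of zeros, since a component of $\{u > p\}$ can split in two. The existing theory concerns stability in norm. We refer to~\cite{IO,FS,GS} for shocks on the line, to~\cite{GOO,HZ,KVW} for planar shocks, and to~\cite{XIN} for planar rarefaction waves. If a solution converges in $C^1$ to a strictly monotone profile, then its interfaces are eventually graphs, as in the work of Matano and Nara~\cite{MN} on the Allen-Cahn equation. This argument gives nothing when the slope at the interface tends to zero. For a Lipschitz flux the slope can even be exponentially small, as it is for the modular anti-shock wave. To our knowledge, the question has remained open for $d \geq 2$.

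In this paper we answer it for both classes of data. For planar fronts, Theorem~\ref{t:main} shows that for every $p \in (\phi_-,\phi_+)$ there is a time $T$ such that
\begin{align*}
\{x : u(t,x) = p\} = \{x : x_1 = h_p(t,x')\}, \qquad t \geq T,
\end{align*}
where $h_p(t,\cdot)$ is a $C^1$-function of uniformly bounded oscillation, and
\begin{align*}
\|\nabla h_p(t,\cdot)\|_\infty \to 0 \quad \text{as} \quad t \to \infty.
\end{align*}
Nothing is assumed on the flux beyond Lipschitz continuity. The case $d = 1$ includes the anti-shock waves of~\cite{LPR}. For curved fronts, Theorem~\ref{t:curved} shows that the interface is a graph from an explicit time on. Its slope is asymptotically no larger than that of $h_0$.

Both results come from Theorem~\ref{t:mono}. We call a function $\psi$ \emph{$D$-monotone in the direction} $\nu$, where $|\nu| = 1$ and $D > 0$, if
\begin{align*}
\psi(x + a\nu) \geq \psi(x) \quad \text{for all } x \in \R^d \text{ and all } a \geq D.
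\end{align*}
Such a function may oscillate freely on scales below $D$. We prove that $D$-monotone data satisfy
\begin{align} \label{superexp}
\partial_\nu u(t,x) \geq -t^{-ct}
\end{align}
for some $c > 0$, all $x$ and all large $t$. At an interface the positive part of the slope decays at most exponentially, so it eventually prevails.

This notion of monotonicity is the $\varepsilon$-monotonicity of Caffarelli~\cite{CAF}, and decreasing the admissible shift is the idea of the sliding method~\cite{BN}. The closest precedent we know for the Cauchy problem is due to Grenier and Hamel~\cite{GH}. They pass from large to small shifts in time for Fisher-KPP equations, using the structure of the reaction term. In our setting there is no stable state to compare with, and the quantities to be ordered may all tend to zero. The new point is that a step in the sliding argument can fail only where the solution's local variation is about to grow rapidly. We measure this by a fractional power of the variation. Such powers also appear in the same-time Harnack inequality of~\cite{BHR}.

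Finally, we give two examples. For the modular anti-shock wave, three interfaces spread over a length $D$ can survive for a time of order $D^3$, whereas the bound for shock waves in~\cite{LPR} is linear in $D$. For a Burgers shock in the plane with non-integrable tails, the interface may fail to be a graph over $x'$ at every large time. Our explicit upper bound on the coalescence time is exponential in $D$, and we do not know whether the cubic bound holds for every Lipschitz flux.

Section~\ref{s:linear} collects well-posedness results and kernel estimates. In Section~\ref{s:mono} we prove~\eqref{superexp}, and in Section~\ref{s:coal} we derive the coalescence of interfaces for planar and curved fronts. The two examples are in Section~\ref{s:examples}. The lemmas of Section~\ref{s:linear} are proved in Appendix~\ref{app}.

\section{Global well-posedness and kernel estimates} \label{s:linear}

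We write $G_t(x) = (4\pi t)^{-d/2} \re^{-|x|^2/4t}$, $H_t \psi = G_t * \psi$ and $\psi^\pm = \max\{\pm\psi,0\}$. In this section and the next, the positive constants $c$ and $C$ depend on $d$ only. For $0 < \sigma < \sigma'$, the Cauchy-Schwarz inequality gives $|x-z|^2/\sigma' \leq |y-z|^2/\sigma + |x-y|^2/(\sigma'-\sigma)$. Hence
\begin{align} \label{shift}
H_\sigma \psi(y) \leq \Big(\frac{\sigma'}{\sigma}\Big)^{d/2} \exp\Big(\frac{|x-y|^2}{4(\sigma'-\sigma)}\Big) H_{\sigma'} \psi(x) \qquad \text{for } \psi \geq 0.
\end{align}

Solutions of~\eqref{claw} are understood in the mild sense,
\begin{align} \label{mild}
u(t) = H_t u_0 + \int_0^t \dv H_{t-s} f(u(s)) \, \de s.
\end{align}
Let $u$ and $v$ be bounded solutions, and let $L$ be a Lipschitz constant of $f$ on an interval containing their ranges. Then $w = u - v$ is a mild solution of
\begin{align} \label{lin}
w_t = \Delta w + \dv(bw), \qquad |b| \leq L,
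\end{align}
where $b = (f(u) - f(v))/w$ if $w \neq 0$ and $b = 0$ otherwise. In particular, $v$ may be a constant or a translate of $u$. The first lemma contains the Gaussian bounds of Aronson~\cite{ARO} and two standard complements.

\begin{lemma} \label{l:kernel}
There are $C_0, \kappa_0 \geq 1$, depending on $d$ only, with the following property. For measurable $b$, the mild solution of~\eqref{lin} with bounded data at time $s$ is unique and is given by $w(t,x) = \int \Gamma(t,x;s,y) w(s,y) \, \de y$, where $\int \Gamma(t,x;s,y) \, \de x = 1$. With $\tau = t - s$ and $E = C_0 \re^{C_0 L^2 \tau}$, we have
\begin{gather}
E^{-1} G_{\tau/\kappa_0}(x-y) \leq \Gamma(t,x;s,y) \leq E \, G_{\kappa_0 \tau}(x-y), \label{gauss} \\
|\nabla_y \Gamma(t,x;s,y)| \leq E \tau^{-1/2} G_{\kappa_0 \tau}(x-y), \label{grad} \\
|\Gamma(t,x;s,y) - \Gamma(t,z;s,y)| \leq E \frac{|x-z|^{1/2}}{\tau^{1/4}} \big(G_{\kappa_0 \tau}(x-y) + G_{\kappa_0 \tau}(z-y)\big). \label{holder}
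\end{gather}
\end{lemma}

The bounds~\eqref{gauss} imply the comparison principle for~\eqref{claw}. They also show that, if $w(s) \leq M$ everywhere for some $M \geq 0$, and $w(s) \leq 0$ on the ball $B(x,r)$, then
\begin{align} \label{tail}
w(s+\tau,x) \leq CM \exp\big(CL^2 \tau - c r^2/\tau\big).
\end{align}

\begin{lemma} \label{l:wp}
Let $u_0$ be bounded and measurable with values in a compact interval $I$, and let $L$ be a Lipschitz constant of $f$ on $I$. Then~\eqref{mild} has a unique global bounded solution, and its values lie in $I$. For $t > 0$ we have $u(t) \in C^{1,1/2}(\R^d)$, and for $t \geq 1$ this norm is bounded in terms of $d$, $L$ and $I$. Moreover, $u$ is uniformly continuous on $[1,\infty) \times \R^d$.
\end{lemma}

The last lemma is the simplest case of Sturm's theorem~\cite{ANG,MAT}. We will apply it only to planar barriers.

\begin{lemma} \label{l:sturm}
Let $d = 1$, let $w$ solve~\eqref{lin} with $w(0) \in L^1(\R) \cap L^\infty(\R)$, and set $\Theta(t,x) = \int_{-\infty}^x w(t,y) \, \de y$. Then $\sup \Theta(t,\cdot) \leq \sup \Theta(0,\cdot)$. If $\lambda \in \R$ and $\Theta(0,\cdot) - \lambda$ is nonnegative to the left of some point and nonpositive to its right, then $w(t,x) \leq 0$ whenever $t > 0$ and $\Theta(t,x) = \lambda$.
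\end{lemma}

\section{Decay of negative slopes for \texorpdfstring{$D$}{D}-monotone data} \label{s:mono}

Here we prove~\eqref{superexp}, together with a lower bound for the positive part of the slope. We set $\kappa = 2\kappa_0$.

\begin{theorem} \label{t:mono}
Let $u_0$ be measurable and $D$-monotone in the direction $\nu$. Suppose that it takes values in an interval of length $M$ on which $f$ has Lipschitz constant $L$. Set
\begin{align*}
\Lambda = 1 + LD, \qquad n = \frac{\Lambda t}{D^2}, \qquad \omega_0(x) = u_0(x + 2D\nu) - u_0(x - D\nu) \geq 0.
\end{align*}
There are $c, C > 0$, depending on $d$ only, such that for $n \geq \re^{C\Lambda}$ and all $x \in \R^d$,
\begin{align} \label{monoest}
D \, \partial_\nu u(t,x) \geq \re^{-C\Lambda n} H_{t/\kappa} \omega_0(x) - M n^{-cn}.
\end{align}
\end{theorem}

The proof follows the difference quotients
\begin{align*}
q_a(t,x) = \frac{u(t,x+a\nu) - u(t,x)}{a}, \quad 0 < a \leq D, \qquad q_0 = \partial_\nu u,
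\end{align*}
as $a$ decreases from $D$ to $0$. By the comparison principle $u(t)$ is $D$-monotone for all $t$, so $q_D \geq 0$. The function
\begin{align*}
\omega(t,x) = u(t,x+2D\nu) - u(t,x-D\nu)
\end{align*}
is a nonnegative solution of an equation of the form~\eqref{lin}, and it bounds the oscillation of $u$ on short segments parallel to $\nu$.

If $q_a \geq 0$ at some time, then a little later $q_a$ is bounded below by a narrow Gaussian average of $\omega$. The change in $q_a$ under a small change of $a$ is bounded by a wide Gaussian average of $\omega$. So we can decrease $a$ at the points where the two averages are comparable. At the other points much larger values of $\omega$ lie nearby, and $\omega$ is about to grow rapidly. Since $\omega$ is bounded, this cannot go on for long. We turn this alternative into a recursion for $q_a^-$, weighted by a small power of an average of $\omega$.

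We measure $t$ in units of $D^2/\Lambda$, $x$ in units of $D/\sqrt{\Lambda}$, and $u$ in units of $M$. In these units $t = n$, and
\begin{align} \label{units}
D^2 = \Lambda \geq 1, \qquad L^2 \leq \Lambda, \qquad 0 \leq \omega \leq 1.
\end{align}
If $\omega_0 = 0$ almost everywhere, then $u(t)$ is constant in the direction $\nu$ and there is nothing to prove. Otherwise we define
\begin{align*}
\Phi(t) = \big(H_\kappa \omega(t)\big)^\gamma, \quad \gamma = \frac{1}{4\kappa^2}, \qquad \mathcal R(t) = \kappa^d \, \frac{H_\kappa \omega(t)}{H_{1/\kappa} \omega(t)}.
\end{align*}
Note that $0 < \Phi \leq 1$, and that $\mathcal R \geq 1$ by~\eqref{shift}.

\begin{lemma} \label{l:step}
Assume~\eqref{units}. There are $\theta = \theta(d) > 0$ and $A = \re^{C\Lambda}$ such that, for $t > 0$ and $a, a' \in [0,D]$, the following inequalities hold on $\R^d$:
\begin{itemize}
\item[i)] $|q_a(t+1)| \leq A H_\kappa \omega(t)$ and $|q_a(t+1) - q_{a'}(t+1)| \leq A |a-a'|^{1/2} H_\kappa \omega(t)$;
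\item[ii)] $q_a(t+1) \geq A^{-1} H_{1/\kappa} \omega(t) - A H_\kappa q_a^-(t)$;
\item[iii)] $\Phi(t) \leq A \Phi(t+1)$ and $H_\kappa \Phi(t) \leq A \mathcal R(t)^{-\theta} \Phi(t+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\omega = \omega(t)$ and let $A$ denote changing constants of the form $\re^{C\Lambda}$. For $a > 0$ the function $q_a$ solves an equation~\eqref{lin}, and $q_a \to q_0$ uniformly as $a \to 0$ at each positive time.

i) For $0 \leq s \leq D$, the value $u(t,x+s\nu)$ lies between $u(t,x-D\nu)$ and $u(t,x+2D\nu)$. Therefore $\bar u(x) = D^{-1} \int_0^D u(t,x+s\nu) \, \de s$ satisfies
\begin{align*}
|u(t) - \bar u| \leq \omega, \qquad |\partial_\nu \bar u| \leq \omega/D \leq \omega.
\end{align*}
Split $q_a(t)$ into the difference quotients of $\bar u$ and of $u(t) - \bar u$. In the kernel representation of $q_a(t+\frac12)$, move the second quotient onto the kernel. By~\eqref{gauss} and~\eqref{grad},
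\begin{align*}
|q_a(t+\tfrac12,x)| \leq \frac{A}{a} \int_0^a H_{\kappa_0/2} \omega(x+s\nu) \, \de s.
\end{align*}
Letting $a \to 0$ gives $|q_0(t+\frac12)| \leq A H_{\kappa_0/2} \omega$. Next apply~\eqref{gauss} and~\eqref{holder} to $q_a$ between the times $t+\frac12$ and $t+1$, and again let $a \to 0$. We obtain $|q_0(t+1)| \leq A H_{\kappa_0} \omega$ and
\begin{align*}
|q_0(t+1,y) - q_0(t+1,z)| \leq A |y-z|^{1/2} \big(H_{\kappa_0} \omega(y) + H_{\kappa_0} \omega(z)\big).
\end{align*}
By~\eqref{shift}, $H_{\kappa_0} \omega(y) \leq A H_\kappa \omega(x)$ for $|y-x| \leq D$. Both claims now follow from the identity $q_a(t+1,x) = \int_0^1 q_0(t+1,x+sa\nu) \, \de s$.

ii) Let $a > 0$ and choose an integer $m$ with $5D \leq ma \leq 6D$. By $D$-monotonicity,
\begin{align*}
\omega(x) \leq u\big(t,x+(ma-2D)\nu\big) - u(t,x-2D\nu) \leq a \sum_{j=0}^{m-1} q_a^+\big(t,x+(ja-2D)\nu\big).
\end{align*}
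All shifts have length at most $4D$, so~\eqref{shift} yields $H_{1/\kappa} \omega \leq A H_{1/\kappa_0} q_a^+(t)$. By~\eqref{gauss} we also have
\begin{align*}
q_a(t+1) \geq A^{-1} H_{1/\kappa_0} q_a^+(t) - A H_\kappa q_a^-(t).
\end{align*}
This proves ii) for $a > 0$, and the case $a = 0$ follows in the limit.

iii) Set $\sigma_1 = \kappa + 1/(2\kappa)$ and $\sigma_2 = \kappa + 1/\kappa$. By~\eqref{gauss}, $\omega(t+1) \geq A^{-1} H_{1/\kappa} \omega$, whence
\begin{align} \label{phi1}
\Phi(t+1) \geq A^{-1} (H_{\sigma_2} \omega)^\gamma.
\end{align}
Since $H_\kappa \omega \leq C H_{\sigma_2} \omega$, this gives the first claim. By~\eqref{shift} and the choice of $\gamma$, we have $\Phi(t,y) \leq C \re^{|x-y|^2/8\kappa} (H_{\sigma_1} \omega(x))^\gamma$. The exponential factor is integrable against $G_\kappa(x-y)$, so
\begin{align} \label{phi2}
H_\kappa \Phi(t) \leq C (H_{\sigma_1} \omega)^\gamma.
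\end{align}
Now fix $x$. The function $\Psi(\beta) = \log \int \re^{-\beta|x-z|^2/4} \omega(z) \, \de z$ is convex on $(0,\infty)$, and $\Psi(1/\kappa) - \Psi(\kappa) = \log \mathcal R(t,x)$. As $1/\sigma_2 < 1/\sigma_1 < 1/\kappa < \kappa$, convexity implies
\begin{align*}
\Psi(1/\sigma_2) - \Psi(1/\sigma_1) \geq \theta_0 \log \mathcal R(t,x), \qquad \theta_0 = \frac{1/\sigma_1 - 1/\sigma_2}{\kappa - 1/\kappa} > 0.
\end{align*}
Hence $H_{\sigma_1} \omega \leq C \mathcal R(t)^{-\theta_0} H_{\sigma_2} \omega$. Together with~\eqref{phi1} and~\eqref{phi2}, this proves the second claim with $\theta = \gamma \theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
We use the units~\eqref{units} and fix $A$ as in Lemma~\ref{l:step}. Set
\begin{align*}
Q = n^{1/4}, \qquad N = \lceil A^4 D Q^2 \rceil, \qquad a_j = D(1 - j/N), \qquad \mu_j(t) = \sup_{x \in \R^d} \frac{q_{a_j}^-(t,x)}{\Phi(t,x)},
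\end{align*}
for $0 \leq j \leq N$. Then $\mu_0 \equiv 0$. For $t > 1$, parts i) and iii) of the lemma give $|q_a(t)| \leq A \Phi(t-1) \leq A^2 \Phi(t)$, so $\mu_j(t) \leq A^2$. We claim that
\begin{align} \label{recursion}
\mu_j(t+1) \leq A^2 \max\big\{\mu_{j-1}(t), \, Q^{-\theta} \mu_j(t)\big\}, \qquad t > 1, \quad 1 \leq j \leq N.
\end{align}

Consider first a point $x$ with $\mathcal R(t,x) \leq Q$. There we have $H_\kappa \omega(t) \leq Q H_{1/\kappa} \omega(t)$, and parts i) and ii) give
\begin{align*}
q_{a_j}(t+1) \geq \big(A^{-1} - AQ(D/N)^{1/2}\big) H_{1/\kappa} \omega(t) - A H_\kappa q_{a_{j-1}}^-(t).
\end{align*}
The bracket is nonnegative by the choice of $N$. So, by iii) and $\mathcal R \geq 1$,
\begin{align*}
q_{a_j}^-(t+1,x) \leq A \mu_{j-1}(t) H_\kappa \Phi(t,x) \leq A^2 \mu_{j-1}(t) \Phi(t+1,x).
\end{align*}
If instead $\mathcal R(t,x) > Q$, then parts ii) and iii) give
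\begin{align*}
q_{a_j}^-(t+1,x) \leq A \mu_j(t) H_\kappa \Phi(t,x) \leq A^2 Q^{-\theta} \mu_j(t) \Phi(t+1,x).
\end{align*}
This proves~\eqref{recursion}. For $t_0 \in (1,2]$, induction on $k \geq 0$ now shows that
\begin{align*}
\mu_j(t_0+k) \leq A^{2k+2} Q^{-\theta(k-j)}, \qquad 0 \leq j \leq N.
\end{align*}

Write $n - 1 = t_0 + k$. If $n \geq \re^{C\Lambda}$ with $C$ large, then $N \leq n/4$ and $k - N \geq n/2$. Since $a_N = 0$ and $\Phi \leq 1$, we find, after increasing $C$, that
\begin{align*}
A \|q_0^-(n-1)\|_\infty \leq A^{2n+1} n^{-\theta n/8} \leq n^{-\theta n/16}.
\end{align*}
On the other hand, \eqref{gauss} and~\eqref{shift} give $H_{1/\kappa} \omega(n-1) \geq \re^{-C\Lambda n} H_{n/\kappa} \omega_0$. We insert these two bounds into part ii) of the lemma with $a = 0$ and $t = n-1$. Returning to the original units yields~\eqref{monoest}, where a factor $\sqrt{\Lambda}$ is absorbed by decreasing $c$.
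\end{proof}

\begin{corollary} \label{c:ancient}
Let $u$ be a bounded solution on $(-\infty,0] \times \R^d$ that is $D$-monotone in the direction $\nu$ at all times. Then either $\partial_\nu u(0,\cdot) > 0$ everywhere or $\partial_\nu u(0,\cdot) \equiv 0$.
\end{corollary}

\begin{proof}
Applying Theorem~\ref{t:mono} from the initial time $-T$ and letting $T \to \infty$ shows that $q_0(-1) \geq 0$. We apply~\eqref{gauss} to $q_a$ and let $a \to 0$. This gives $E^{-1} H_{1/\kappa_0} q_0(-1) \leq q_0(0) \leq E H_{\kappa_0} q_0(-1)$, and the claim follows.
\end{proof}

\section{Finite-time coalescence of interfaces} \label{s:coal}

\subsection{Planar fronts}

Our main result is the following.

\begin{theorem} \label{t:main}
Let $d \geq 1$, let $f \colon \R \to \R^d$ be locally Lipschitz continuous, and let $\phi_- < \phi_+$. Let $u$ be the solution of~\eqref{claw} with a bounded initial datum satisfying~\eqref{hyp}, and let $J \subset (\phi_-,\phi_+)$ be a compact interval. Then there is $T > 0$ such that, for all $t \geq T$ and $p \in J$, the set $\{x : u(t,x) = p\}$ is the graph $x_1 = h_p(t,x')$ of a $C^1$-function of $x' \in \R^{d-1}$, and $\partial_{x_1} u > 0$ on this graph. Moreover,
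\begin{align*}
\sup_{t \geq T} \, \sup_{p \in J} \, \osc h_p(t,\cdot) < \infty, \qquad \lim_{t \to \infty} \, \sup_{p \in J} \|\nabla h_p(t,\cdot)\|_\infty = 0.
\end{align*}
\end{theorem}

The datum in Theorem~\ref{t:main} need not be $D$-monotone for any $D$, because it may overshoot its limits and oscillate in the tails. We first show that, at levels away from $\phi_\pm$, the solution stays between two fixed translates of the planar solution $U(t,x_1)$ with initial datum $U_0$. Hence a truncation of $u$ is $D$-monotone.

We then distinguish two situations near a given point of the interface. If $U$ varies by a fixed amount within a bounded distance, we pass to a limit and apply Corollary~\ref{c:ancient}. If this distance $\rho$ is large, we restart the equation from the truncation of $u$, a time proportional to $\rho$ earlier. Theorem~\ref{t:mono} then gives a slope of size at least $\re^{-C\rho}$, and the error made by truncating is smaller.

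We begin with a reduction. Let $g_0(x_1)$ be the integrand of the outer integral in~\eqref{hyp}. By~\eqref{gauss}, $|u(1,x) - U(1,x_1)|$ is bounded by a multiple of the convolution of $g_0$ with a one-dimensional Gaussian. By~\eqref{tail}, $U(1,\cdot) - U_0$ has Gaussian decay. We may therefore restart at time $1$ and assume that
\begin{align} \label{hyp2}
|u_0(x) - U_0(x_1)| \leq g(x_1), \qquad g \in L^1(\R) \cap L^\infty(\R), \qquad \lim_{|x_1| \to \infty} g(x_1) = 0.
\end{align}
From now on $U$ is the solution that starts from $U_0$ at the new initial time. We set $m = \|g\|_1$ and let $L$ be a Lipschitz constant of $f$ on $[\phi_- - \|g\|_\infty, \phi_+ + \|g\|_\infty]$. Constants in this subsection may depend on these data.

Planar solutions solve the one-dimensional equation with flux $f_1$, and we use Lemma~\ref{l:kernel} with $d = 1$ for their differences. In particular, $U(t,\cdot)$ is strictly increasing for $t > 0$, with limits $\phi_\pm$. The next lemma uses mass functions in the spirit of~\cite{PR,LPR}. We measure the mass relative to translates of $U$, which avoids the entropy condition.

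\begin{lemma} \label{l:confine}
Assume~\eqref{hyp2}. Let $\phi_- < p_- < p_+ < \phi_+$ and $\Pi z = \min\{\max\{z,p_-\},p_+\}$. Then there is $a > 0$ such that
\begin{align} \label{confine}
\Pi U(t,x_1-a) \leq \Pi u(t,x) \leq \Pi U(t,x_1+a), \qquad t \geq 1, \quad x \in \R^d.
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove the upper bound, since $-u(t,-x)$ solves an equation of the same form. For $R > 0$, let $v \geq u$ be the planar solution with initial datum $U_0(\cdot+R) + g$. In this proof $x$ is a scalar variable. By Lemma~\ref{l:wp}, $v(t,\cdot)$ has a Lipschitz constant $K$ independent of $R$ and of $t \geq 1$. Set $\beta = p_- - \phi_-$ and $r = \min\{1,\beta/(2K)\}$. We take $R$ large and move the origin to $-R$, which only changes $a$ in~\eqref{confine}. In this way we may assume that
\begin{align*}
v(0) = U_0 + g, \qquad g \leq [\phi] \ \text{on } (-\infty,0), \qquad m_- := \int_{-\infty}^0 g \, \de x < \frac{r\beta}{4}.
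\end{align*}

For $a \geq 0$ define
\begin{align*}
\Theta_a(t,x) = \int_{-\infty}^x \big(v(t,y) - U(t,y+a)\big) \, \de y = \Theta_0(t,x) - \int_x^{x+a} \big(U(t,y) - \phi_-\big) \, \de y.
\end{align*}
By comparison, $\Theta_0 \geq 0$. Set $a_0 = m/[\phi]$ and let $a \geq a_0$. The function $\Theta_a(0,\cdot)$ takes values in $[0,m_-]$ on $(-\infty,-a]$, is nonincreasing on $[-a,0]$, and is at most $m - a[\phi] \leq 0$ on $[0,\infty)$. So Lemma~\ref{l:sturm} shows that $\Theta_a \leq m_-$ everywhere, and that
\begin{align} \label{band}
m - a[\phi] < \Theta_a(t,x) < 0 \quad \Longrightarrow \quad v(t,x) \leq U(t,x+a).
\end{align}

Fix $a \geq a_0 + 2$ with $a(\phi_+ - p_+) > m$. Suppose that $\Pi v(t,x) > \Pi U(t,x+a)$ at some point with $t \geq 1$. Then
\begin{align*}
v(t,x) > U(t,x+a), \qquad v(t,x) > p_-, \qquad U(t,x+a) < p_+.
\end{align*}
The last inequality gives $\Theta_a(t,x) \geq -a(p_+ - \phi_-) > m - a[\phi]$. By~\eqref{band} we must have $\Theta_a(t,x) \geq 0$. It follows that $\Theta_{a_0}(t,x) \geq 0$ and that
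\begin{align*}
U(t,x+a_0+1) - \phi_- \leq \int_{x+a_0}^{x+a} \big(U(t,y) - \phi_-\big) \, \de y = \Theta_{a_0}(t,x) - \Theta_a(t,x) \leq m_-.
\end{align*}
For $y \in [x,x+r]$ we therefore have $v(t,y) - U(t,y+a_0) \geq \beta/2 - m_-$. Hence
\begin{align*}
\Theta_{a_0}(t,x+r) \geq r(\beta/2 - m_-) > m_-,
\end{align*}
which contradicts $\Theta_{a_0} \leq m_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $J_\delta = J + [-\delta,\delta]$. Choose $\delta > 0$ such that $[p_-,p_+] := J_{3\delta}$ lies in $(\phi_-,\phi_+)$, and let $\Pi$ and $a$ be as in Lemma~\ref{l:confine}. We claim that for every $\eta \in (0,1)$ there is $T_\eta$ such that
\begin{align} \label{claim}
\partial_\nu u(t,x) > 0 \quad \text{whenever} \quad t \geq T_\eta, \quad u(t,x) \in J, \quad |\nu| = 1, \quad \nu_1 \geq \eta.
\end{align}
This implies the theorem. Indeed, by~\eqref{confine}, along each line parallel to the $x_1$-axis $u(t,\cdot)$ passes from values below $J$ to values above $J$. By~\eqref{claim} it takes each value $p \in J$ exactly once. The implicit function theorem and~\eqref{claim} show that $h_p(t,\cdot)$ is $C^1$ with $|\nabla h_p| \leq \eta/\sqrt{1-\eta^2}$ for $t \geq T_\eta$. Finally, \eqref{confine} gives $\osc h_p(t,\cdot) \leq 2a$.

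Suppose that~\eqref{claim} fails. Then there are $t_k \to \infty$, points $x^k$ and unit vectors $\nu^k$ with
\begin{align} \label{bad}
u(t_k,x^k) \in J, \qquad \nu^k_1 \geq \eta, \qquad \partial_{\nu^k} u(t_k,x^k) \leq 0.
\end{align}
Let $\xi_k$ be the first coordinate of $x^k$. By~\eqref{confine},
\begin{align} \label{sandwich}
U(t_k,\xi_k-a) \leq u(t_k,x^k) \leq U(t_k,\xi_k+a).
\end{align}
Define $\rho_k > 0$ by
\begin{align} \label{rho}
U(t_k,\xi_k+\rho_k) - U(t_k,\xi_k-\rho_k) = \delta.
\end{align}
By~\eqref{tail} there is $C_1$ such that $|U(t,z) - \phi_\pm| \leq \delta$ for $\pm z \geq C_1 t$ and $t \geq 1$. So $|\xi_k| \leq C_1 t_k + a$, and $\rho_k \leq C_2 t_k$ for some $C_2 \geq 1$. Passing to a subsequence, we are in one of two cases.

\medskip
\noindent\emph{Case 1: $\rho_k$ is bounded.} Let $\overline v$ and $\underline v$ be the planar solutions with initial data $U_0 + g$ and $U_0 - g$. Both $u$ and $U$ lie between them, and $\int (\overline v - U) \, \de x_1 = \int (U - \underline v) \, \de x_1 = m$ at all times. Move the origin to $(t_k,x^k)$. By Lemma~\ref{l:wp}, along a subsequence the four solutions converge locally uniformly to solutions $u_\infty$, $U_\infty$, $\overline v_\infty$, $\underline v_\infty$ on $\R \times \R^d$. We may also assume that $\nabla u(t_k,x^k) \to \nabla u_\infty(0,0)$ and $\nu^k \to \nu$. By~\eqref{rho} we have $\osc U_\infty(0,\cdot) \geq \delta$. Since the range of a solution cannot expand, $\osc U_\infty(t,\cdot) \geq \delta$ for all $t \leq 0$.

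We use the $L^1$-contraction argument of Osher and Ralston~\cite{OR}. Set $a_1 = 1 + m/\delta$ and $w = \overline v - U(\cdot,\cdot+a_1)$, which is an integrable solution of~\eqref{lin} on the line. Evolve $w^+(t)$ and $w^-(t)$ separately by this equation. Conservation of mass and~\eqref{gauss} give
\begin{align*}
\|w(t)\|_1 - \|w(t+1)\|_1 \geq c \int_\R \min\big\{H_{1/\kappa_0} w^+(t), H_{1/\kappa_0} w^-(t)\big\} \, \de x_1.
\end{align*}
The norm $\|w(t)\|_1$ is nonincreasing, so the left side tends to zero as $t \to \infty$. By Fatou's lemma, at each time $t$ the limit $w_\infty(t) = \overline v_\infty(t) - U_\infty(t,\cdot+a_1)$ is either nonnegative or nonpositive. If it were nonnegative for some $t \leq 0$, we would have
\begin{align*}
m \geq \int_\R \big(\overline v_\infty - U_\infty\big)(t,z) \, \de z \geq \int_\R \big(U_\infty(t,z+a_1) - U_\infty(t,z)\big) \, \de z \geq a_1 \delta > m.
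\end{align*}
So it is nonpositive. Arguing in the same way with $\underline v$, we arrive at
\begin{align*}
U_\infty(t,x_1-a_1) \leq u_\infty(t,x) \leq U_\infty(t,x_1+a_1), \qquad t \leq 0.
\end{align*}
Hence $u_\infty(t)$ is $(2a_1/\eta)$-monotone in the direction $\nu$ for $t \leq 0$, and $u_\infty(0,\cdot)$ is not constant in that direction. Corollary~\ref{c:ancient} gives $\partial_\nu u_\infty(0,0) > 0$, contradicting~\eqref{bad}.

\medskip
\noindent\emph{Case 2: $\rho_k \to \infty$.} We drop the index $k$, which is taken large throughout. By~\eqref{sandwich} and~\eqref{rho},
\begin{align} \label{inJ}
U(t,\xi \pm \rho) \in J_\delta.
\end{align}

We first bound the slope of $U$ from below. The function $W(\cdot,z) = U(\cdot,z+1) - U(\cdot,z)$ is a positive solution of~\eqref{lin} with total mass $[\phi]$. By~\eqref{rho}, the mass of $W(t)$ in $I = [\xi-2\rho,\xi+2\rho]$ is at least $\delta$. Set $\sigma = \rho/(2C_2) \leq t/2$. By~\eqref{gauss} there is $C_3$ such that
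\begin{align*}
\int_I \Gamma(t,z;t-\sigma,y) \, \de z \leq \frac{\delta}{2[\phi]} \quad \text{for} \quad |y-\xi| \geq C_3 \rho.
\end{align*}
For all other $y$ this integral is at most $1$. So $W(t-\sigma)$ has mass at least $\delta/2$ in $\{|y-\xi| \leq C_3 \rho\}$. The lower bound in~\eqref{gauss} then provides $C_4$ such that
\begin{align} \label{Wlow}
W(t-s,z) \geq \re^{-C_4 \rho} \quad \text{for} \quad 0 \leq s \leq \sigma/2, \quad |z-\xi| \leq \rho.
\end{align}

Now take $s = \rho/V$, where $V \geq 4C_2$ is a large constant to be fixed below. We claim that
\begin{align} \label{inJ2}
U(t-s,z) \in J_{2\delta} \quad \text{for} \quad |z-\xi| \leq \rho/2.
\end{align}
Indeed, if $U(t-s,\xi+\rho/2) > \max J_{2\delta}$, then the same holds at all points to the right, and~\eqref{tail} gives
\begin{align*}
U(t,\xi+\rho) \geq \max J_{2\delta} - C \exp\big(CL^2 \rho/V - cV\rho\big).
\end{align*}
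For large $V$ this contradicts~\eqref{inJ}. The lower bound at $\xi - \rho/2$ follows in the same way. By~\eqref{confine} and~\eqref{inJ2},
\begin{align} \label{agree}
\Pi u(t-s,y) = u(t-s,y) \quad \text{for} \quad |y_1-\xi| \leq \rho/2 - a.
\end{align}

Let $\tilde u$ be the solution of~\eqref{claw} that equals $\Pi u(t-s)$ at time $t-s$. By~\eqref{confine}, this datum is $D$-monotone in the direction $\nu$ with $D = (2a+1)/\eta$. For $|y_1-\xi| \leq \rho/4$, it follows from~\eqref{confine}, \eqref{inJ2} and~\eqref{Wlow} that the associated function $\omega_0$ satisfies
\begin{align*}
\omega_0(y) &\geq \Pi U(t-s,y_1+2D\nu_1-a) - \Pi U(t-s,y_1-D\nu_1+a) \\
&\geq W(t-s,y_1) \geq \re^{-C_4 \rho}.
\end{align*}
Since $\rho^2/s \to \infty$, we get $H_{s/\kappa} \omega_0(x) \geq \frac12 \re^{-C_4 \rho}$. We apply Theorem~\ref{t:mono} with $n = \Lambda\rho/(VD^2)$. For fixed $V$, the term $n^{-cn}$ decays faster than any exponential in $\rho$. Hence there is $C_5$, \emph{independent of $V$}, such that for all $k$ beyond a threshold depending on $V$,
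\begin{align} \label{tildeslope}
\partial_\nu \tilde u(t,x) \geq \re^{-C_5 \rho}.
\end{align}

It remains to compare $u$ with $\tilde u$. By~\eqref{agree} and~\eqref{tail}, we can fix $V$ so large that
\begin{align*}
|u(t,y) - \tilde u(t,y)| \leq C \exp\big(CL^2 \rho/V - cV\rho\big) \leq \re^{-6C_5 \rho} \quad \text{for} \quad |y-x| \leq 1.
\end{align*}
Both $u(t)$ and $\tilde u(t)$ are bounded in $C^{1,1/2}$, uniformly in $k$. Using a difference quotient with step $\varepsilon = \re^{-4C_5 \rho}$, we find
\begin{align*}
|\partial_\nu (u - \tilde u)(t,x)| \leq 2\varepsilon^{-1} \re^{-6C_5 \rho} + C \varepsilon^{1/2} \leq C \re^{-2C_5 \rho}.
\end{align*}
Together with~\eqref{tildeslope}, this gives $\partial_\nu u(t,x) > 0$ for large $k$, again contradicting~\eqref{bad}.
\end{proof}

\begin{remark}
Level sets with $p \notin [\phi_-,\phi_+]$ become empty in finite time. This follows by applying~\cite[Theorem~3.5]{LPR}, the one-dimensional extinction result for limits of equal sign, to $\overline v - p$ or $\underline v - p$. So the eventual shape of the level set is determined for every $p \neq \phi_\pm$.
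\end{remark}

\subsection{Curved fronts}

The time $T$ in Theorem~\ref{t:main} is not explicit, because Case 1 uses compactness. For curved fronts, Theorem~\ref{t:mono} applies directly and gives an explicit time. The choice $h_0 = 0$ covers planar fronts that lie between their end states and are constant outside a slab.

\begin{theorem} \label{t:curved}
Let $\phi_- \leq u_0 \leq \phi_+$ satisfy~\eqref{curved}, where $h_0$ has Lipschitz constant $\ell$. Let $L$ be a Lipschitz constant of $f$ on $[\phi_-,\phi_+]$. For $\delta, \eta \in (0,1]$ set $D = 2R/\eta$ and
\begin{align} \label{explicit}
T = D^2 \Big(\re^{C(1+LD)} + \log \frac{1+\ell}{\delta\eta}\Big),
\end{align}
where $C$ is a sufficiently large constant depending on $d$ only. Then $\partial_\nu u(t,x) > 0$ whenever
\begin{align*}
t \geq T, \qquad \phi_- + \delta[\phi] \leq u(t,x) \leq \phi_+ - \delta[\phi], \qquad |\nu| = 1, \qquad \nu_1 - \ell|\nu'| \geq \eta.
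\end{align*}
In particular, each level set in this range is a $C^1$-graph $x_1 = h_p(t,x')$ from the time~\eqref{explicit} with $\eta = 1$ on, and $\limsup_{t \to \infty} \|\nabla h_p(t,\cdot)\|_\infty \leq \ell$.
\end{theorem}

\begin{proof}
Let $\zeta(x) = x_1 - h_0(x')$. Then $\zeta(x+a\nu) \geq \zeta(x) + a\eta$ for $a \geq 0$. Hence $u_0$ is $D$-monotone in the direction $\nu$, and $\omega_0 = [\phi]$ on the layer $\{|\zeta| \leq R\}$. We use the notation of Theorem~\ref{t:mono}, noting that $n \geq t/D^2 \geq 1$ and $L^2 t \leq \Lambda n$. Constants in this proof depend on $d$ only.

Let $r$ be the distance from $x$ to the layer. On $B(x,r)$ the datum equals $\phi_+$ or $\phi_-$, so~\eqref{tail} gives $\delta \leq C \exp(CL^2 t - cr^2/t)$. As $n \geq \log(1/\delta)$, this means that $r^2/t \leq C\Lambda n$. The layer contains a ball of radius $R/(1+\ell)$ that lies within distance $r + D$ of $x$. Therefore
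\begin{align*}
H_{t/\kappa} \omega_0(x) \geq c \, [\phi] \Big(\frac{\eta}{(1+\ell)\sqrt{n}}\Big)^d \re^{-C\Lambda n} \geq [\phi] \, \re^{-C'\Lambda n},
\end{align*}
where we used $\eta/(1+\ell) \geq \re^{-n}$. Theorem~\ref{t:mono} now yields
\begin{align*}
D \, \partial_\nu u(t,x) \geq [\phi] \big(\re^{-C''\Lambda n} - n^{-cn}\big),
\end{align*}
which is positive if the constant in~\eqref{explicit} is large enough.

By~\eqref{tail}, $u(t,x) \to \phi_\pm$ as $x_1 \to \pm\infty$ for each $x'$. So the choice $\nu = (1,0)$ gives the graph property. Letting $\eta \to 0$ gives the bound on the slope.
\end{proof}

\section{Slow coalescence and persistent folds} \label{s:examples}

\subsection{Anti-shock waves in the modular Burgers' equation}

The following example shows that the factor multiplying $D^2$ in~\eqref{explicit} must grow with $LD$. The barrier uses an interval that shrinks like a cube root, a scale familiar from Kesten's work on branching Brownian motion with absorption~\cite{KES}.

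\begin{proposition} \label{p:cubic}
Let $d = 1$, $f(u) = -|u|$ and $R > 0$. Let $u_0$ be odd, with $u_0 = -1$ on $(0,2R)$ and $u_0 = 1$ on $(2R,\infty)$. Then $u(t,\cdot)$ has at least three zeros for $0 < t < R^3/(3\pi^2)$.
\end{proposition}

\begin{proof}
By uniqueness, $u(t,\cdot)$ is odd. Set $\xi(t) = (R^3 - 3\pi^2 t)^{1/3}$, so that $\xi' = -\pi^2/\xi^2$, and define
\begin{align*}
\bar u(t,x) = \frac{\re^{-R-t/4}}{R} \begin{cases} -\xi \, \re^{\xi - x/2} \sin(\pi x/\xi), & 0 \leq x \leq \xi(t), \\ \pi \, \re^{x/2} (x - \xi), & x \geq \xi(t). \end{cases}
\end{align*}
The values and the $x$-derivatives of the two expressions agree at $x = \xi(t)$. With $\vartheta = \pi x/\xi$, a computation gives
\begin{align*}
\bar u_t - \bar u_{xx} + |\bar u|_x = -\frac{\xi' \re^{-R-t/4}}{R} \begin{cases} \re^{\xi - x/2} (\sin\vartheta - \vartheta\cos\vartheta), & 0 < x < \xi(t), \\ \pi \, \re^{x/2}, & x > \xi(t), \end{cases}
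\end{align*}
which is nonnegative. Moreover, $\bar u(0,x) \geq -1$ for $x \geq 0$, and $\bar u(0,x) \geq \pi$ for $x \geq 2R$.

Thus $z = u - \bar u$ satisfies $z_t \leq z_{xx} + (bz)_x$ on $x > 0$ with $|b| \leq 1$, vanishes at $x = 0$, and is initially nonpositive. Its positive part has bounded support, and testing with it gives $\frac{\de}{\de t} \|z^+\|_2^2 \leq \frac12 \|z^+\|_2^2$. Hence $u \leq \bar u < 0$ on $(0,\xi(t))$. Since $u(t,\cdot)$ is odd and tends to $1$ at $+\infty$, it has at least three zeros.
\end{proof}

\subsection{Burgers shocks with slowly decaying tails}

For $d \geq 2$, condition~\eqref{hyp} cannot be replaced by uniform convergence to the end states, even under the entropy condition.

\begin{proposition} \label{p:fold}
Let $d = 2$, $f(u) = \frac12 u^2 (1,1)$, and
\begin{align*}
u_0(x) = \tanh(x_1/2) + (1 + |x_1|)^{-1/4} \, \mathbf{1}_{\{x_2 > x_1\}}.
\end{align*}
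Then, for every sufficiently large $T$, some line parallel to the $x_1$-axis meets the zero set of $u(T,\cdot)$ at least three times.
\end{proposition}

\begin{proof}
The functions $S_\varepsilon(t,x) = \varepsilon + \tanh((x_1 + \varepsilon t)/2)$ are solutions. Let $K$ be a large constant, $\varepsilon = (1+KT)^{-1/4}$, and $\zeta(x) = x_2 - x_1$. The difference $w = S_\varepsilon - u$ solves~\eqref{lin} with $b \cdot \nabla\zeta = 0$. Initially $w \leq 1$ everywhere, and $w \leq 0$ on $B(0,KT) \cap \{\zeta > 0\}$.

Let $\varrho$ solve the same linear equation, starting from the indicator function of $B(0,KT) \cap \{\zeta \leq 0\}$. By~\eqref{tail}, if $K$ is large, then $w(T,x) \leq \varrho(T,x) + \re^{-T}$ for $|x| \leq T$. Since $b \cdot \nabla\zeta = 0$, for $\lambda = T^{-1/2}$ and $t \leq T$ we have
\begin{align*}
\int \re^{\lambda\zeta} \varrho(t) \, \de x = \re^{2\lambda^2 t} \int \re^{\lambda\zeta} \varrho(0) \, \de x \leq CT^2.
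\end{align*}
Applying~\eqref{gauss} between the times $T-1$ and $T$ gives $\varrho(T,x) \leq CT^2 \re^{-\lambda\zeta(x)}$. At the point $x = -\varepsilon T(\frac34,\frac12)$ we have $\lambda\zeta(x) \geq cT^{1/4}$, and $S_\varepsilon(T,x) \to 1$ as $T \to \infty$. So $u(T,x) > 0$ there for large $T$.

The same argument, applied to $u - S_0$ with $-\zeta$ in place of $\zeta$, shows that $u(T,x) < 0$ at $x = -\varepsilon T(\frac14,\frac12)$. Both points lie on the line $x_2 = -\varepsilon T/2$. By~\eqref{tail}, $u(T,x) \to \pm 1$ as $x_1 \to \pm\infty$ along this line, so $u(T,\cdot)$ changes sign on it at least three times.
\end{proof}

\appendix

\section{Proofs of the well-posedness and kernel estimates} \label{app}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
By scaling we may assume $L = 1$, the case $L = 0$ being clear. Solving the mild formulation by iteration gives $\Gamma = \sum_{j \geq 0} \Gamma_j$, where $\Gamma_0 = G_\tau(x-y)$ and
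\begin{align*}
\Gamma_{j+1}(t,x;s,y) = \int_s^t \int \nabla G_{t-r}(x-z) \cdot b(r,z) \, \Gamma_j(r,z;s,y) \, \de z \, \de r.
\end{align*}
We have $G_\sigma + \sqrt{\sigma} |\nabla G_\sigma| \leq C G_{2\sigma}$ and $\int_s^t (t-r)^{-1/2} (r-s)^{-1/2} \, \de r = \pi$. By induction,
\begin{align*}
|\Gamma_j| + \sqrt{\tau} |\nabla_y \Gamma_j| \leq C (C\sqrt{\tau})^j G_{2\tau}(x-y).
\end{align*}
So there is $\tau_0 = \tau_0(d)$ such that, for $\tau \leq \tau_0$, the series converges, the solution is unique, and~\eqref{grad} and the upper bound in~\eqref{gauss} hold. Next we insert the bounds
\begin{align*}
|\nabla^i G_\sigma(x) - \nabla^i G_\sigma(z)| \leq C |x-z|^{1/2} \sigma^{-i/2 - 1/4} \big(G_{2\sigma}(x) + G_{2\sigma}(z)\big), \qquad i = 0,1,
\end{align*}
into the integral equation for $\Gamma$. This gives~\eqref{holder} for $\tau \leq \tau_0$, because $(t-r)^{-3/4}$ is integrable. Also $\int \Gamma_j \, \de x = 0$ for $j \geq 1$, so $\int \Gamma \, \de x = 1$.

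For longer times we compose $\lceil \tau/\tau_0 \rceil$ steps of equal length. Each step costs a constant factor, which accounts for $E$. The $y$-derivative falls on the first step and the difference in $x$ on the last.

If $b$ is approximated almost everywhere by its mollifications, then the kernels converge pointwise by dominated convergence. For smooth coefficients they are nonnegative by the maximum principle, so $\Gamma \geq 0$. After decreasing $\tau_0$, we have
\begin{align*}
\Gamma \geq G_\tau(x-y) - C\sqrt{\tau} \, G_{2\tau}(x-y) \geq c\tau^{-d/2} \quad \text{for} \quad |x-y|^2 \leq \tau \leq \tau_0.
\end{align*}
For general $x$, $y$ and $\tau$, take $k = \lceil C(1 + \tau + |x-y|^2/\tau) \rceil$ equal time steps. Restrict the intermediate points to balls of radius $\frac13 \sqrt{\tau/k}$ with equally spaced centers on the segment from $y$ to $x$. This gives $\Gamma \geq c^k \tau^{-d/2}$, which is the lower bound in~\eqref{gauss}.
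\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wp}]
Extend $f$ from $I$ to a bounded function on $\R$ with the same Lipschitz constant. Since $\|\nabla G_t\|_1 \leq Ct^{-1/2}$, the contraction principle gives a global solution of~\eqref{mild} for the extended flux. Comparison with constants shows that its values lie in $I$, so it solves the original problem. Uniqueness follows from Lemma~\ref{l:kernel}.

Every spatial difference quotient of $u$ solves an equation~\eqref{lin}. Moving the quotient onto the kernel and using~\eqref{grad} bounds it after any positive time, uniformly in the step size. Then~\eqref{holder} bounds it in $C^{1/2}$. This gives the $C^{1,1/2}$-estimates. Finally, \eqref{mild} yields $\|u(t+s) - u(t)\|_\infty = \mathcal{O}(\sqrt{s})$, uniformly in $t \geq 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sturm}]
Suppose first that $b$ is smooth with bounded derivatives. Then $\Theta$ is a bounded solution of $\Theta_t = \Theta_{xx} + b\Theta_x$, and the first claim is the maximum principle. Assume that $\Theta(t,x) < \lambda < \Theta(t,y)$ for some $x < y$. By the maximum principle, each of the points $(t,x)$ and $(t,y)$ is joined to the initial line by a path in $[0,t] \times \R$ on which $\Theta - \lambda$ keeps its strict sign. These paths are disjoint, so they reach the initial line in the same order. This contradicts the hypothesis on $\Theta(0,\cdot)$. Hence no such pair $x < y$ exists.

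Both conclusions persist under pointwise limits of $\Theta$. By mollifying $b$ as in the proof of Lemma~\ref{l:kernel}, they therefore hold for measurable $b$. If $\Theta(t,x) = \lambda$ and $w(t,x) > 0$, then the continuity of $w(t,\cdot)$ would produce such a pair near $x$. This proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANG} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.}, 390:79--96, 1988.

\bibitem{ARO} D.~G.~Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.}, 22:1--37, 1991.

\bibitem{BHR} E.~Bouin, C.~Henderson, and L.~Ryzhik. The Bramson delay in the non-local Fisher-KPP equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:51--77, 2020.

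\bibitem{CAF} L.~A.~Caffarelli. A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz. \emph{Comm. Pure Appl. Math.}, 42:55--78, 1989.

\bibitem{FS} H.~Freist\"uhler and D.~Serre. $L^1$ stability of shock waves in scalar viscous conservation laws. \emph{Comm. Pure Appl. Math.}, 51:291--301, 1998.

\bibitem{GS} T.~Gallay and A.~Scheel. Viscous shocks and long-time behavior of scalar conservation laws. arXiv:2306.13341.

\bibitem{GOO} J.~Goodman. Stability of viscous scalar shock fronts in several dimensions. \emph{Trans. Amer. Math. Soc.}, 311:683--695, 1989.

\bibitem{GH} E.~Grenier and F.~Hamel. Large time monotonicity of solutions of reaction-diffusion equations in $\R^N$. arXiv:1606.00176.

\bibitem{HZ} D.~Hoff and K.~Zumbrun. Asymptotic behavior of multidimensional scalar viscous shock fronts. \emph{Indiana Univ. Math. J.}, 49:427--474, 2000.

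\bibitem{IO} A.~M.~Il'in and O.~A.~Oleinik. Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time. \emph{Mat. Sb.}, 51:191--216, 1960.

\bibitem{KVW} M.-J.~Kang, A.~F.~Vasseur, and Y.~Wang. $L^2$-contraction of large planar shock waves for multi-dimensional scalar viscous conservation laws. \emph{J. Differential Equations}, 267:2737--2791, 2019.

\bibitem{KES} H.~Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.}, 7:9--47, 1978.

\bibitem{LPP} U.~Le, D.~E.~Pelinovsky, and P.~Poullet. Asymptotic stability of viscous shocks in the modular Burgers equation. arXiv:2010.13004.

\bibitem{LPR} J.~Lin, D.~E.~Pelinovsky, and B.~de Rijk. On the extinction of multiple shocks in scalar viscous conservation laws. arXiv:2403.04628.

\bibitem{MAT} H.~Matano. Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 29:401--441, 1982.

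\bibitem{MN} H.~Matano and M.~Nara. Large time behavior of disturbed planar fronts in the Allen-Cahn equation. \emph{J. Differential Equations}, 251:3522--3557, 2011.

\bibitem{OR} S.~Osher and J.~Ralston. $L^1$ stability of travelling waves with applications to convective porous media flow. \emph{Comm. Pure Appl. Math.}, 35:737--749, 1982.

\bibitem{PR} D.~E.~Pelinovsky and B.~de Rijk. Extinction of multiple shocks in the modular Burgers equation. arXiv:2205.06467.

\bibitem{WEI} H.~F.~Weinberger. Long-time behavior for a regularized scalar conservation law in the absence of genuine nonlinearity. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:407--425, 1990.

\bibitem{XIN} Z.~Xin. Asymptotic stability of planar rarefaction waves for viscous conservation laws in several dimensions. \emph{Trans. Amer. Math. Soc.}, 319:805--820, 1990.

\end{thebibliography}

\end{document}
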